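\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\qed}{\hspace*{\fill}$\Box$\par}
\newcommand{\no}[1]{\par\bigskip{\bf #1}}
\newcommand{\pf}{\par\medskip{\em Proof.} }
\newcommand{\ox}{\otimes}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\var}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\RA}{{\mathcal R}{\mathcal A}(Y;B)}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{The Range of the Duality Transform\\ for the Coalgebra of $\p_{X:B}$}
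\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voiculescu's duality transform embeds the dual of a Banach algebra into the fully matricial analytic functions on the full $B$-resolvent set of an element. Without assuming that the element admits a free difference quotient, we extend the transform to an isomorphism from the dual of a ring of germs onto the functions of bounded type which vanish at infinity. The range of the original transform consists, isometrically, of the functions dominated by the norm of the resolvent. In the $C^*$-case all dual positive functions are determined.
\end{abstract}

\section{Introduction}

For a compact set $\sigma\subset\bC$ one knows exactly which analytic functions on the complement are Cauchy transforms. Those vanishing at infinity form the dual of the space of analytic germs on $\sigma$ (Sebasti\~ao e Silva, K\"othe \cite{Ko}, Grothendieck \cite{Gr}). Those coming from measures were characterized by Havin \cite{Ha}, and for real $\sigma$ Nevanlinna's theorem singles out the positive measures. We answer the same three questions when the scalars are operators which need not commute with the variable.

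In this setting the transform is due to Voiculescu \cite{V1}, following his work \cite{V0} on the coalgebra of the free difference quotient $\p_{X:B}$. Let $E$ be a Banach algebra containing the scalars $B$ and an element $Y$. The resolvents $R(b)=(b-Y)^{-1}$, with $b$ a matrix of any size over $B$, are defined on the full $B$-resolvent set $\rho$. The formula
\[
U(\var)(b)=\var(R(b))
\]
maps the dual $E'$ into the algebra $A(\rho)$ of fully matricial analytic functions. Suppose the algebra $\RA$ generated by $B$, $Y$ and the entries of the resolvents is dense in $E$ and carries a free difference quotient. The main result of \cite{V1} is that $U$ is then injective and exchanges multiplication with comultiplication, and that in the $C^*$-case $\var\ge0$ iff $-U(\var)$ is dual positive. This is an embedding theorem, and it does not say which functions are transforms. Moreover $U(E')$ is never an algebra (5.5 below), and the difference quotient fails to exist as soon as $Y$ satisfies a polynomial relation over $B$ (\cite[4.5]{V1}).

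The transform was extended to a Grassmannian completion in \cite{V2}, where the technical assumptions are also verified for universal unitary and hermitian elements. Ito \cite{I1,I2} has developed this calculus further. As far as we know, the range has not been determined. The closest converse results concern maps of the matricial upper half-plane. Williams \cite{W} characterized the Cauchy transforms $G$ of bounded $B$-valued distributions, one of his conditions being that $G(b^{-1})$ extends analytically to $0$, uniformly in the matrix size. Pascoe and Tully-Doyle \cite{PT1,PT2} obtained further representations of noncommutative Pick functions. These theorems construct an operator from the function, whereas here $Y$ and $E$ are prescribed. They also use positivity in all directions of $B$, whereas dual positivity involves only the scalar directions.

Our main aim is to turn the embedding into a duality. Expanding resolvents in Taylor series at $Y$ produces a generalized difference quotient (GDQ) ring $\cO$ of germs. It exists for every $Y$ and $B$, and it coincides with $\RA$ exactly when the difference quotient assumed in \cite{V1} exists. Let $A_0(\rho)$ be the algebra of functions which are bounded on each set $\{\|R(b)\|<M\}$ and vanish at infinity. We prove that $U$ extends to an isomorphism
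\[
U:\cO'\longrightarrow A_0(\rho)
\]
of topological algebras, under which the comultiplication is dual to the product of germs (Theorem 5.2). For $B=\bC$ this is a form of the classical duality. The range of the original transform is then read off from the growth (Theorem 5.3):
\[
f=U(\var)\mbox{ for some }\var\in E',\ \|\var\|\le C
\quad\Longleftrightarrow\quad
\|f(b)\|\le C\|R(b)\|\mbox{ for all }b\in\rho .
\]

In the $C^*$-case we find all dual positive functions, with no boundedness assumption and no condition at infinity. They are the functions
\[
f(b)=c(b)+L^*(b)\psi(b)L(b)-K^*(b)\pi(R(b))K(b),
\]
where $\psi$ is a fixed state, $\pi$ is a representation of $E$, and $c=c^*$, $L$, $K$ are entire functions in the kernel of $\p$. The minimal such data are unique (Theorem 7.2). It follows that $-U$ is a bijection from the positive functionals onto the dual positive functions with $f(tp)\to0$ as $t\to\infty$ in $\bC$, for all positive invertible $p$ (Theorem 8.2). Since the proof works for operator-valued functions, we also get a Nevanlinna theorem on $\rho$ with no asymptotic hypothesis, and a description of the Cauchy transforms of the conditional expectations $E\to B$. Throughout, $Y$ is bounded; the more general Grassmannian elements of \cite{V2} are not treated.

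Several of the tools have antecedents. The estimate behind the duality theorem is a dual counterpart of the realization and extension theorems of Agler--McCarthy \cite{AM} and Ball--Marx--Vinnikov \cite{BMV2}. We prove it directly, using the classical reduction to a minimal realization (see \cite{BR}). Haagerup tensor powers were used to control similarity to the unit ball of an operator space by Shalit and Shamovich \cite{SS}. Our GNS construction is a version of the Kolmogorov decomposition of noncommutative kernels \cite{BMV1}, and spectral radius arguments of the kind which bounds it appear in \cite{PT2}. That matricial resolvent sets determine $C^*$-norms is the idea of the linearization trick of Haagerup and Thorbj{\o}rnsen \cite{HT}.

Section 2 fixes notation and recalls what we need from \cite{V1}.

Section 3 constructs the GDQ ring of germs.

Section 4 proves the estimate for matrix coefficients of bounded functions.

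Section 5 derives the duality theorem and the range of $U$.

Section 6 attaches a representation of $E$ to each dual positive function.

Section 7 describes the dual positive cone.

Section 8 identifies the transforms of positive functionals and the Pick functions on $\rho$.

\section{Preliminaries on Fully Matricial Functions}

\no{2.1.} Let $E$ be a unital Banach algebra, $1\in B\subset E$ a closed subspace and $Y\in E$. We write $\fM_n=\fM_n(\bC)\subset\fM_n(B)$, write $Y$ also for $I_n\ox Y$, and apply linear maps to matrices entrywise. Put
\[
\rho_n=\{b\in\fM_n(B)\mid b-Y\mbox{ is invertible}\},\qquad
\rho=\coprod_{n\ge1}\rho_n,\qquad R(b)=(b-Y)^{-1}.
\]
The sign of $R$ is the one used in the computations of \cite[section 9]{V1}. Replacing $E$ by the closure of $\RA$ changes neither $\rho$ nor $R$, so {\em we assume $\RA$ is dense in $E$}.

We fix an operator space structure on the Banach space $E$. Any one will do, as no compatibility with the product is required. For a $C^*$-algebra we take the usual one. The letters $u$ and $v$ denote scalar rows and columns, with Euclidean norms, and $e_j$ are the standard columns. Since $\|uwv\|\le\|u\|\|w\|\|v\|$ for $w\in\fM_n(E)$, we have $\|\var(w)\|\le\|\var\|\|w\|$ for $\var\in E'$.

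\no{2.2.} For a Banach space $V$, let $A(\rho,V)$ be the space of $V$-valued fully matricial analytic functions on $\rho$. These are the families of analytic maps $f:\rho_n\to\fM_n(V)$ with $f(a\oplus b)=f(a)\oplus f(b)$ and $f(SbS^{-1})=Sf(b)S^{-1}$ for $S\in GL(n;\bC)$. We put $A(\rho)=A(\rho,\bC)$.

We use the following facts from \cite[5.2, 6.7, 7.12, 7.13]{V1}; see also \cite{KV}. A block upper triangular matrix over $B$ with diagonal blocks $b_j\in\rho$ lies in $\rho$, and the value of $f$ there is block upper triangular with diagonal blocks $f(b_j)$. For $a\in\rho_m$, $b\in\rho_n$ and a scalar $m\times n$ matrix $h$,
\[
f\begin{pmatrix}a&h\\0&b\end{pmatrix}
=\begin{pmatrix}f(a)&\n f(a,b)(h)\\0&f(b)\end{pmatrix},
\tag{1}
\]
where $\n f(a,b)$ is linear. For scalar $f$ the comultiplication $\p f(a;b)=\sum_i\alpha_i\ox\beta_i\in\fM_m\ox\fM_n$ is defined by $\n f(a,b)(h)=\sum_i\alpha_ih\beta_i$. It is fully matricial and analytic in each variable.

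By (1), $\n$ obeys the Leibniz rule and $\n R(a,b)(h)=-R(a)hR(b)$. Conjugating $b\oplus(b-z)$ by $\left(\begin{smallmatrix}I&-I\\0&I\end{smallmatrix}\right)$ gives
\[
f(b)-f(b-z)=\n f(b,b-z)(z)\qquad(z\in\fM_n,\ \ b,\,b-z\in\rho_n).
\tag{2}
\]

\no{2.3.} Consider triples $(u,b,v)$ with $b\in\rho$ and $u,v$ of matching size. The {\em sum} and the {\em product} of $(u,b,v)$ and $(u',b',v')$ are
\[
\left((u\ \ u'),\ b\oplus b',\ \begin{pmatrix}v\\v'\end{pmatrix}\right)
\quad\mbox{and}\quad
\left((\delta^{-1}u\ \ 0),\ \begin{pmatrix}b&-\delta vu'\\0&b'\end{pmatrix},\ \begin{pmatrix}0\\v'\end{pmatrix}\right),
\]
where $\delta>0$ is at our disposal. As in \cite[9.4]{V1}, the coefficients $uR(b)v$ add and multiply under these operations. The norm of the resolvent at the product tends to $\max(\|R(b)\|,\|R(b')\|)$ as $\delta\to0$.

\no{2.4.} For matrices $w,w'$ over vector spaces, $w\odot w'$ has entries $\sum_jw_{ij}\ox w'_{jk}$. If $F$ is an operator space, the Haagerup norm on the algebraic tensor power $F^{\ox k}$ is
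\[
\|z\|_h=\inf\{\|w_1\|\cdots\|w_k\|\mid z=w_1\odot\cdots\odot w_k\}.
\]
Here the $w_i$ are rectangular matrices over $F$, $w_1$ being a row and $w_k$ a column. This is a norm, dominated by the projective norm and equal to the norm of $F$ when $k=1$. For bounded functionals $\lambda$ on $F^{\ox j}$ and $\mu$ on $F^{\ox k}$, the functional $\lambda\ox\mu$ on $F^{\ox(j+k)}$ has norm at most $\|\lambda\|\|\mu\|$ (see \cite[Chapter 17]{P}). For $k=0$, $\|\cdot\|_h$ is the absolute value on $\bC$.

\section{The GDQ Ring of Germs}

Recall that a GDQ ring is an algebra $A$ with a coassociative map $\p:A\to A\ox A$ which is a derivation for the outer bimodule structure.

\no{3.1.} Let $\cE=\prod_{k\ge1}E^{\ox k}$, with elements $x=(x_k)_{k\ge1}$. Reading $a_1\ox\cdots\ox a_k$ as $a_1Wa_2\cdots Wa_k$, where $W=1\ox1$, makes $\cE$ the algebra of formal power series in $W$ with scalars $E$. The constant term $\ev(x)=x_1$ is a homomorphism $\cE\to E$. The free difference quotient $\p_{W:E}$, applied term by term, is the derivation
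\[
\p:\cE\to\prod_{j,k\ge1}E^{\ox j}\ox E^{\ox k},\qquad(\p x)_{j,k}=x_{j+k}.
\]
Its target contains $\cE\ox\cE$ as a sub-bimodule.

Put $X=Y+W$. For $b\in\rho_n$ the matrix $b-X$ is invertible in $\fM_n(\cE)$, with inverse
\[
r(b)=\sum_{k\ge0}(R(b)W)^kR(b)=\big(R(b)^{\odot k}\big)_{k\ge1}.
\]
The coefficients $ur(b)v$ also add and multiply under the operations of 2.3.

\no{3.2. Definition.} {\em For $M>0$ let $\cC_M$ be the algebra of all $ur(b)v$ with $\|R(b)\|<M$, and let $\cO_M$ be the subalgebra of $\cE$ generated by $\cC_M$, $B$ and $X$. The ring of germs at $Y$ is the increasing union $\cO=\bigcup_M\cO_M$. For $x\in\cE$ put
\[
\|x\|_M=\sum_{k\ge1}M^{-k}\|x_k\|_h ,
\]
and let $\cE_M$ be the normed space on which this is finite.}

\medskip
Note that
\[
\|ur(b)v\|_M\le\|u\|\|v\|\sum_{k\ge1}(\|R(b)\|/M)^k .
\tag{3}
\]

\no{3.3. Proposition.} {\em $\cO$ and each $\cO_M$ are GDQ rings with $\p B=0$ and $\p X=1\ox1$, and $\ev$ maps $\cO$ onto $\RA$. This map is injective iff $\RA$ has a GDQ ring structure with $\p B=0$ and $\p Y=1\ox1$, and it is then an isomorphism of GDQ rings.}

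\pf Clearly $\p B=0$ and $\p X=1\ox1$. From $R(b)^{\odot(j+k)}=R(b)^{\odot j}\odot R(b)^{\odot k}$ we get
\[
\p(ur(b)v)=\sum_iur(b)e_i\ox e_i^*r(b)v .
\tag{4}
\]
So the derivation $\p$ maps $\cO_M$ into $\cO_M\ox\cO_M$. It is coassociative, since both iterates have components $x_{i+j+k}$. Also $\ev$ takes the generators of $\cO$ to those of $\RA$.

If $\ev$ is injective on $\cO$, it transports $\p$ to $\RA$. Conversely, let $\p_0$ be a comultiplication on $\RA$ as in the statement. Applying $\p_0$ to $(b-Y)R(b)=I$ shows that (4) holds for $\p_0$ and $R$. Hence $(\ev\ox\ev)\circ\p=\p_0\circ\ev$ on the generators, and so on $\cO$. Iterating, $x_k\in E^{\ox k}$ is obtained from $x_1$ by $k-1$ applications of $\p_0$. Thus $x_1=0$ implies $x=0$.
\qed

\no{3.4. Lemma.} {\em $\cO_M\subset\cE_M$, and $\cC_M$ is dense in $\cO_M$ for $\|\cdot\|_M$. In particular the elements $uR(b)v$ form a dense subalgebra of $E$.}

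\pf $\cO_M$ is spanned by products $y=y_1\cdots y_p$ in which each factor is either $u_jr(b_j)v_j$ with $\|R(b_j)\|<M$, or $\beta_j+X$ with $\beta_j\in B$. Let $J$ be the set of indices of the second kind. For $j\in J$ and small $s_j\ne0$ put $b_j=s_j^{-1}-\beta_j$ and $u_j=v_j=1$, so that
\[
r(b_j)=s_j(1-s_jy_j)^{-1}=s_j+s_j^2y_j+O(s_j^3)
\tag{5}
\]
in each component, for the projective norm. With $s=(s_j)_{j\in J}$ we have
\[
y(s):=\prod_{j=1}^pu_jr(b_j)v_j=ur(b(s))v .
\]
Here $b(s)$ is block bidiagonal with diagonal blocks $b_j$ and superdiagonal blocks $-\delta v_ju_{j+1}$, and $u,v$ do not depend on $s$.

For $j\in J$, $R(b_j)$ extends analytically to $s_j=0$ with value $0$. Hence $w(s)=R(b(s))$ extends analytically to a neighbourhood of $0$, and $\|w(0)\|<M$ if $\delta$ is chosen small. So $y(s)=(uw(s)^{\odot k}v)_k$ is analytic near $0$, with values in the completion of $\cE_M$. Each component of the product of $\cE$ is continuous for the projective norms, so by (5) the coefficient of $\prod_{j\in J}s_j^2$ in $y(s)$ is $y$. On a small torus $y(s)\in\cC_M$, and Cauchy's formula puts $y$ in the closure of $\cC_M$.

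The last assertion follows because $\|\ev(x)\|\le M\|x\|_M$.
\qed

\section{An Estimate for Matrix Coefficients}

The number $uf(b)v$ depends only on a subquotient of $b$, and only up to similarity. The next lemma chooses a good basis in this subquotient.

\no{4.1. Lemma.} {\em Let $F$ be an operator space, $w\in\fM_n(F)$ with $\|w\|<1$, and $z_k=uw^{\odot k}v$ for $k\ge0$. Given $\e>0$, there is $S\in GL(n;\bC)$ such that
\[
uS=(0\ \ u'\ \ {*}),\qquad
S^{-1}wS=\begin{pmatrix}{*}&{*}&{*}\\0&w'&{*}\\0&0&{*}\end{pmatrix},\qquad
S^{-1}v=\begin{pmatrix}{*}\\v'\\0\end{pmatrix},
\]
where $\|w'\|<1$ and $\|u'\|\|v'\|\le\e+\sum_{k\ge0}\|z_k\|_h$. Blocks of size zero are allowed.}

\pf Say that a triple $(\tilde u,\tilde w,\tilde v)$, with $\tilde w$ a finite square matrix over $F$ and $\|\tilde w\|<1$, {\em realizes} the sequence $(\tilde u\tilde w^{\odot k}\tilde v)_{k\ge0}$ at {\em cost} $\|\tilde u\|\|\tilde v\|$. If triples are rescaled so that $\|\tilde u\|=\|\tilde v\|$, then both the sequences and the costs add under direct sums. We first realize $(z_k)$ at cost at most $\e+\sum_k\|z_k\|_h$.

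Choose $\theta>1$ with $\theta\|w\|<1$ and put $\tau=(\theta^2-1)^{1/2}$. For $N\ge2$ consider the scalar matrix, indexed by $0,\dots,N$,
\[
T=\theta(e_{01}+\dots+e_{N-2,N-1})+\tau e_{N-1,N}+e_{NN}.
\]
Its columns are orthogonal and $\|T\|=\theta$. The entry $(T^k)_{0N}$ is $0$ for $k<N$ and $\tau\theta^{N-1}$ for $k\ge N$. Hence
\[
(\tau^{-1}\theta^{1-N}e_0^*\ox u,\ T\ox w,\ e_N\ox v)
\]
realizes $(0,\dots,0,z_N,z_{N+1},\dots)$. Fix $N$ so large that its cost is below $\e/2$.

The term $z_0$ alone is realized by $(z_0,0,1)$. For $1\le k<N$ write $z_k=c\,w_1\odot\cdots\odot w_k$ with $\|w_i\|<1$ and $0\le c<\|z_k\|_h+\e/(2N)$. Take the matrix with superdiagonal blocks $w_1,\dots,w_k$ and zeros elsewhere. Together with $c$ times the first coordinate row and with the last coordinate column, it realizes the term $z_k$ alone, at cost $c$. The direct sum $(\tilde u,\tilde w,\tilde v)$ of all these triples is as required.

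Now we compare the two realizations. For a word $p=(\var_1,\dots,\var_k)$ in $F'$, $k\ge0$, put $p(w)=\var_1(w)\cdots\var_k(w)$. Then
\[
up(w)v=(\var_1\ox\cdots\ox\var_k)(z_k)=\tilde up(\tilde w)\tilde v .
\]
Let $V$ be the span of the vectors $p(w)v$ and let $V_0=\{\xi\in V\mid up(w)\xi=0\mbox{ for all }p\}$. Both are invariant under every $\var(w)$. Define $\tilde V_0\subset\tilde V$ in the same way. By the displayed identity, $p(w)v\mapsto p(\tilde w)\tilde v$ induces a linear bijection $V/V_0\to\tilde V/\tilde V_0$. It intertwines $\var(w)$ with $\var(\tilde w)$, and it matches $v$ with $\tilde v$ and $u$ with $\tilde u$.

Let $Q$ be an isometry of $\bC^m$ onto $\tilde V\ominus\tilde V_0$, and put $u'=\tilde uQ$, $w'=Q^*\tilde wQ$, $v'=Q^*\tilde v$. These satisfy the norm bounds. As columns of $S$ take a basis of $V_0$, then vectors of $V$ corresponding to $Qe_1,\dots,Qe_m$, then any completion to a basis. Then $uS$ and $S^{-1}v$ have the stated form, and each $\var(S^{-1}wS)$ is block upper triangular with middle block $\var(w')$. Since $F'$ separates points, $S^{-1}wS$ has the stated form too.
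\qed

\medskip
For $f\in A(\rho)$ put
\[
\|f\|_{\infty,M}=\sup\{\|f(b)\|\mid b\in\rho,\ \|R(b)\|<M\},
\]
the supremum being over all matrix sizes. Large real numbers $t$ belong to $\rho_1$, and we write $f(\infty)=0$ if $f(t)\to0$ as $t\to+\infty$.

\no{4.2. Proposition.} {\em Let $f\in A(\rho)$ satisfy $\|f\|_{\infty,M}<\infty$ and $f(\infty)=0$. If $\|R(b)\|<M$, then
\[
|uf(b)v|\le\|f\|_{\infty,M}\,\|ur(b)v\|_M .
\]}

\pf Let $F=B\oplus E$ with the maximum of the matrix norms, and put $w_\delta=(\delta b,M^{-1}R(b))$. For small $\delta>0$ we have $\|w_\delta\|=q:=\|R(b)\|/M<1$. Apply Lemma 4.1 to $(u,w_\delta,v)$.

Both $S^{-1}bS-Y$ and its inverse $S^{-1}R(b)S$ are block upper triangular. So their diagonal blocks are inverse to each other, and the diagonal blocks of $S^{-1}bS$ lie in $\rho$. (This is why both coordinates of $w_\delta$ are needed; compare \cite[6.10]{V1}.) The middle block $b'$ satisfies $w'=(\delta b',M^{-1}R(b'))$, hence $\|R(b')\|<M$. By 2.2 and the form of $uS$ and $S^{-1}v$, we have $uf(b)v=u'f(b')v'$, which is read as $0$ if the middle block is empty. Since $\e$ was arbitrary,
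\[
|uf(b)v|\le\|f\|_{\infty,M}\sum_{k\ge0}\|uw_\delta^{\odot k}v\|_h .
\]
The $k$-th term is at most $q^k\|u\|\|v\|$ and is continuous in $\delta$. At $\delta=0$ it is at most $M^{-k}\|uR(b)^{\odot k}v\|_h$. Dominated convergence gives
\[
|uf(b)v|\le\|f\|_{\infty,M}\big(|uv|+\|ur(b)v\|_M\big).
\]
Apply this to the sum of $(u,b,v)$ and $(-uv,t,1)$, with $t$ large. We get
\[
|uf(b)v-uv\,f(t)|\le\|f\|_{\infty,M}\|ur(b)v-uv\,r(t)\|_M .
\]
As $t\to+\infty$ we have $f(t)\to0$, and $\|r(t)\|_M\to0$ by (3).
\qed

\section{The Duality Theorem}

\no{5.1. Definition.} {\em $\cO'$ is the space of linear functionals $\lambda$ on $\cO$ whose restriction to $(\cO_M,\|\cdot\|_M)$ has finite norm $|\lambda|_M$ for every $M$. The transform of $\lambda\in\cO'$ is
\[
U(\lambda)(b)=\lambda(r(b)).
\]
$A_0(\rho)$ is the algebra of those $f\in A(\rho)$ with $f(\infty)=0$ which are of bounded type, that is, $\|f\|_{\infty,M}<\infty$ for every $M$.}

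\medskip
The two spaces are topologized by these families of seminorms. The map $\var\mapsto\var\circ\ev$ embeds $E'$ in $\cO'$, and on $E'$ we recover the transform of \cite{V1}.

\no{5.2. Theorem.} {\em {\rm (i)} $U$ is a linear bijection of $\cO'$ onto $A_0(\rho)$, and for all $M>0$
\[
|\lambda|_M\le\|U(\lambda)\|_{\infty,M}\le|\lambda|_{2M}.
\]

{\rm (ii)} If $\lambda,\mu\in\cO'$, then $\lambda\#\mu=(\lambda\ox\mu)\circ\p$ is in $\cO'$ and $U(\lambda\#\mu)=U(\lambda)U(\mu)$.

{\rm (iii)} The comultiplication $-\p$ is dual to the product of $\cO$, that is,
\[
-\n U(\lambda)(a,b)(h)=\lambda(r(a)hr(b)).
\]}

\pf (i) Let $\lambda\in\cO'$. Extending $\lambda|\cO_M$ to $\cE_M$ by the Hahn--Banach theorem, we find functionals $\lambda_k$ on $E^{\ox k}$ with
\[
\lambda(x)=\sum_k\lambda_k(x_k)\quad(x\in\cO_M),\qquad\|\lambda_k\|\le|\lambda|_MM^{-k}.
\tag{6}
\]
So $U(\lambda)(b)=\sum_k\lambda_k(R(b)^{\odot k})$, locally uniformly on $\{\|R(b)\|<M\}$, and $U(\lambda)$ is analytic. It is fully matricial because $r$ is. By (3), $U(\lambda)(\infty)=0$. If $\|R(b)\|<M$, then (3) gives $\|ur(b)v\|_{2M}\le\|u\|\|v\|$, which proves the second inequality. Thus $U(\lambda)\in A_0(\rho)$. By Lemma 3.4, $U$ is injective.

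Let $f\in A_0(\rho)$. By Proposition 4.2, applied to sums of triples, $ur(b)v\mapsto uf(b)v$ is a well defined linear functional on $\cC_M$ of norm at most $\|f\|_{\infty,M}$. By Lemma 3.4 it has a unique continuous extension to $\cO_M$. These extensions are compatible, since $\|\cdot\|_{M'}\le\|\cdot\|_M$ for $M'\ge M$. They define $\lambda\in\cO'$ with $U(\lambda)=f$ and $|\lambda|_M\le\|f\|_{\infty,M}$.

(ii) Represent $\lambda$ and $\mu$ as in (6), with $2M$ in place of $M$. For $x\in\cO_M$ we have $\p x\in\cO_{2M}\ox\cO_{2M}$, so by 2.4
\begin{align*}
|(\lambda\ox\mu)(\p x)|&=\Big|\sum_{j,k}(\lambda_j\ox\mu_k)(x_{j+k})\Big|\\
&\le|\lambda|_{2M}|\mu|_{2M}\sum_m(m-1)(2M)^{-m}\|x_m\|_h
\le|\lambda|_{2M}|\mu|_{2M}\|x\|_M .
\end{align*}
Hence $\lambda\#\mu\in\cO'$, and its transform is $U(\lambda)U(\mu)$ by (4).

(iii) The upper right block of $r\left(\begin{smallmatrix}a&h\\0&b\end{smallmatrix}\right)$ is $-r(a)hr(b)$.
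\qed

\no{5.3. Theorem.} {\em For $f\in A(\rho)$ and $C\ge0$ the following are equivalent:

{\rm (i)} $f=U(\var)$ for some $\var\in E'$ with $\|\var\|\le C$;

{\rm (ii)} $\|f(b)\|\le C\|R(b)\|$ for all $b\in\rho$;

{\rm (iii)} $f(\infty)=0$ and $\liminf_{M\to\infty}M^{-1}\|f\|_{\infty,M}\le C$.

\noindent In particular $\|\var\|=\sup_{b\in\rho}\|U(\var)(b)\|/\|R(b)\|$ for every $\var\in E'$.}

\pf (i)$\Rightarrow$(ii) was noted in 2.1, and (ii)$\Rightarrow$(iii) is clear. Assume (iii). Since $\|f\|_{\infty,M}$ increases with $M$, it is always finite. Fix $(u,b,v)$. For $M>\|R(b)\|$, Proposition 4.2 gives
\[
|uf(b)v|\le\frac{\|f\|_{\infty,M}}{M}
\Big(\|uR(b)v\|+\|u\|\|v\|\sum_{k\ge2}M^{1-k}\|R(b)\|^k\Big).
\]
Taking the lower limit as $M\to\infty$, we get $|uf(b)v|\le C\|uR(b)v\|$. So $uR(b)v\mapsto uf(b)v$ is a well defined linear functional of norm at most $C$ on the dense subalgebra of Lemma 3.4. Its extension $\var$ to $E$ satisfies (i). The formula for the norm follows because $U$ is injective.
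\qed

\no{5.4. Remark.} Let $B=\bC$, let $Y$ be the coordinate function on a compact set $\sigma\subset\bC$, and let $E\subset C(\sigma)$ be the closure of the rational functions with poles off $\sigma$. Then $A(\rho)$ consists of the analytic functions on $\bC\setminus\sigma$, applied to matrices. If $\|R(b)\|<M$, then $\|(b-s)^{-1}\|\le2M$ for $s$ within $1/(2M)$ of $\sigma$. By Cauchy's formula, every $f$ which is analytic and zero at infinity is therefore of bounded type. So $A_0(\rho)$ is exactly the space occurring in the classical duality theorem.

\no{5.5. Remark.} $U(E')$ is never closed under multiplication, so a larger dual such as $\cO'$ is needed for 5.2(ii). Indeed, take scalars $s_j\in\rho_1$ tending to a point of the spectrum of $Y$, so that $\|R(s_j)\|\to\infty$. By uniform boundedness there is $\var\in E'$ with $|\var(R(s_j))|/\|R(s_j)\|^{1/2}$ unbounded. Then $U(\var)^2$ violates 5.3(ii) for every $C$.

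\no{5.6. Remark.} If $E$ is a $C^*$-algebra, $B=B^*$ and $Y=Y^*$, the conditions in 5.1 and 5.3 involve only the geometry of $\rho$. In fact $s=\|R(b)\|^{-1}$ is the distance from $b\oplus b^*$ to the complement of $\rho_{2n}$. The Neumann series shows that the distance is at least $s$. On the other hand $s^2$ is in the spectrum of $(b-Y)^*(b-Y)$, so a Schur complement shows that $\left(\begin{smallmatrix}b&s\\s&b^*\end{smallmatrix}\right)\notin\rho_{2n}$.

\section{The Representation Attached to a Dual Positive Function}

{\em From now on $E$ is a $C^*$-algebra, $B=B^*$ and $Y=Y^*$.} Thus $E=C^*(B,Y)$ and $\rho=\rho^*$. For an operator-valued function $g$ put $g^*(b)=g(b^*)^*$. Fix a Hilbert space $\cK$. A function $f\in A(\rho,\cB(\cK))$ is {\em dual positive} if $f=f^*$ and
\[
\n f(b^*,b)(h)\ge0\qquad(n\ge1,\ b\in\rho_n,\ h\in\fM_n,\ h\ge0).
\]
For $\cK=\bC$ this is \cite[Definition 8.1]{V1}. Such functions need not be of bounded type, so we replace $\cO$ by an algebra which pairs with all of $A(\rho)$.

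\no{6.1.} Let $[u,b,v]$ be the functional $g\mapsto ug(b)v$ on $A(\rho)$. Taking sums of triples shows that these functionals form a vector space $\cF$. For $x=[u,a,v]$ and $y=[u',b,v']$ define
\[
(xy)(g)=-u\,\n g(a,b)(vu')\,v',\qquad x^*=[v^*,a^*,u^*].
\]
If $\p g(a;b)=\sum_i\alpha_i\ox\beta_i$, then $(xy)(g)=-\sum_i(u\alpha_iv)(u'\beta_iv')$. Since $\p g$ is fully matricial and analytic in each variable, this depends only on $x$ and $y$, and bilinearly. By (1), $xy$ is given by the product of the triples in 2.3 with $\delta=1$. That operation is associative, so $\cF$ is an algebra. The involution is well defined because $x^*(g)=\overline{x(g^*)}$. The triples for $(xy)^*$ and $y^*x^*$ differ by a permutation of blocks, so $\cF$ is a $*$-algebra.

For $g\in A(\rho,V)$ the vector $x(g)=ug(a)v$ also depends only on $x$, as one sees by composing with functionals on $V$. By 2.3 and Lemma 3.4, $x\mapsto x(R)$ is a $*$-homomorphism of $\cF$ onto a dense subalgebra of $E$. Formula (2) becomes a resolvent identity in $\cF$:
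\[
[u,b-z,v]-[u,b,v]=\sum_{k,l}z_{kl}\,[u,b,e_k]\,[e_l^*,b-z,v].
\tag{7}
\]

\no{6.2.} Let $f=f^*\in A(\rho,\cB(\cK))$. On $\cD=\cF\ox\cK$ define the hermitian form
\[
\la x\ox\xi,y\ox\eta\ra=-\la(y^*x)(f)\xi,\eta\ra .
\]
$\cF$ acts on $\cD$ by left multiplication, and $\la x\zeta,\zeta'\ra=\la\zeta,x^*\zeta'\ra$. For $Z\subset\rho$ let $\cD(Z)$ be the span of the $[u,b,v]\ox\xi$ with $b\in Z$. Each $\zeta\in\cD(Z)$ can be written as $\sum_j[u,b,e_j]\ox\xi_j$, where $b$ is a direct sum of points of $Z$. With $\xi=(\xi_j)$ we then have
\[
\la\zeta,\zeta\ra=\la\n f(b^*,b)(u^*u)\xi,\xi\ra .
\tag{8}
\]
Hence {\em $f$ is dual positive iff the form is positive semidefinite.}

\no{6.3. Proposition.} {\em Let $f$ be dual positive and let $\cH$ be the separated completion of $\cD$. There is a $*$-representation $\pi:E\to\cB(\cH)$, not necessarily unital, such that $\pi(x(R))\zeta=x\zeta$ for $x\in\cF$, $\zeta\in\cD$.}

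\pf Let $x=x^*=[u,b,v]$ and $\zeta\in\cD$. The matrix
\[
b-tvu-Y=(b-Y)(I-tR(b)vu)
\]
is invertible iff $1-t\,uR(b)v$ is. So $x_t=[u,b-tvu,v]$ is defined on the disc $|t|\,\|x(R)\|<1$. By (7), $x_t=x+txx_t$, and hence
\[
x_t=x+tx^2+\dots+t^{N-1}x^N+t^Nx^Nx_t .
\]
For each $N\ge0$ the function $t\mapsto\la x^Nx_t\zeta,\zeta\ra$ is analytic on that disc. Indeed it is a finite sum of coefficients of values of $f$, taken at block triangular points of $\rho$ which depend affinely on $t$. It follows that the $k$-th Taylor coefficient of $\la x_t\zeta,\zeta\ra$ is $\la x^{k+1}\zeta,\zeta\ra$. Therefore
\[
\limsup_{k\to\infty}|\la x^k\zeta,\zeta\ra|^{1/k}\le\|x(R)\| .
\]
If $\la\zeta,\zeta\ra\le1$, repeated use of the Cauchy--Schwarz inequality gives $|\la x\zeta,\zeta\ra|^{2^k}\le\la x^{2^k}\zeta,\zeta\ra$ for $k\ge1$. Thus $|\la x\zeta,\zeta\ra|\le\|x(R)\|$.

Taking $x=y^*y$ and using homogeneity, we get $\la y\zeta,y\zeta\ra\le\|y(R)\|^2\la\zeta,\zeta\ra$ for all $y\in\cF$, $\zeta\in\cD$. So $\cF$ acts on $\cH$ by bounded operators, the action factors through $y\mapsto y(R)$, and it extends to $E$ by continuity.
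\qed

\section{The Dual Positive Cone}

\no{7.1.} Call $g$ a {\em $\p$-constant} if it is a fully matricial analytic function defined on all the spaces $\fM_n(B)$, with $g(b+z)=g(b)$ for all $z\in\fM_n$. These are the entire fully matricial functions over $B/\bC1$. Examples are the noncommutative polynomials in $\chi_1(b),\dots,\chi_p(b)$, where $\chi_j\in B'$ and $\chi_j(1)=0$.

By (1), a $\p$-constant has $\n g=0$. Conversely, suppose $g\in A(\rho,V)$ satisfies $g(b-z)=g(b)$ whenever $z$ is a scalar matrix and both points are in $\rho$. By (2) this is the case if $\n g=0$. Then the formula $g(b)=g(b+t)$, with $t$ a large scalar, extends $g$ to a $\p$-constant.

\no{7.2. Theorem.} {\em Fix a state $\psi$ of $E$. A function $f\in A(\rho,\cB(\cK))$ is dual positive iff
\[
f(b)=c(b)+L^*(b)\psi(b)L(b)-K^*(b)\pi(R(b))K(b),
\tag{9}
\]
where $\cH_0,\cH_1$ are Hilbert spaces, possibly zero, $\pi$ is a unital $*$-representation of $E$ on $\cH_1$, and $c=c^*$, $L$, $K$ are $\p$-constants with values in $\cB(\cK)$, $\cB(\cK,\cH_0)$, $\cB(\cK,\cH_1)$ respectively.

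The data can be chosen minimal, in the sense that the ranges of the entries of the $L(b)$ are total in $\cH_0$ and those of the $K(b)$ are jointly cyclic for $\pi$. Minimal data are unique up to unitary equivalence.}

\pf Suppose $f$ is given by (9). Then $f=f^*$. Put $H(b)=L(b)\oplus\pi(R(b))K(b)$, a function with values in $\cB(\cK,\cH_0\oplus\cH_1)$. Since $\n\psi(a,b)(h)=h$, the Leibniz rule gives
\[
\n f(a^*,b)(h)=H(a)^*hH(b).
\tag{10}
\]
So $f$ is dual positive.

Conversely, let $f$ be dual positive and take $\cH$ and $\pi$ from Proposition 6.3. For $b\in\rho_n$ define $H(b):\cK^n\to\cH^n$ by
\[
(uH(b)v)\xi=[u,b,v]\ox\xi .
\]
By (8), $\|H(b)\|^2=\|\n f(b^*,b)(I)\|$, so $H$ is locally bounded. The inner products $\la(uH(b)v)\xi,\zeta\ra$ with $\zeta\in\cD$ are analytic in $b$, so $H$ is analytic. It is fully matricial because the symbols $[u,b,v]$ respect direct sums and similarities. The definition of the form says that (10) holds when $h$ has rank one, and so it holds for all $h$.

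By (7), $H(b-z)-H(b)=\pi(R(b))zH(b-z)$. Multiplying on the left by $\pi(b-Y)$ and rearranging, we get
\[
\pi(b-z-Y)H(b-z)=\pi(b-Y)H(b).
\]
Let $P=\pi(1)$. Multiplying instead by $1-P$ gives $(1-P)H(b-z)=(1-P)H(b)$. By 7.1, the functions
\[
K(b)=\pi(b-Y)H(b),\qquad L(b)=(1-P)H(b)
\tag{11}
\]
extend to $\p$-constants. Put $\cH_0=(1-P)\cH$ and $\cH_1=P\cH$, and restrict $\pi$ to $\cH_1$. Then $H=L\oplus\pi(R)K$. The ranges of the entries of $H$ are total in $\cH$, so the data are minimal. By the first part of the proof, $f_0=L^*\psi L-K^*\pi(R)K$ satisfies (10) with the same $H$. So $c=f-f_0$ has $\n c=0$ and extends to a selfadjoint $\p$-constant. This proves (9).

For uniqueness, start from any minimal data for $f$. Form $H$ as in the first paragraph and extend $\pi$ by zero on $\cH_0$, so that (10) and (11) hold. We have $\n H(a,b)(h)=-\pi(R(a))hH(b)$, which means
\[
(xy)(H)=\pi(x(R))\,y(H)\qquad(x,y\in\cF).
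\]
By (10), $x\ox\xi\mapsto x(H)\xi$ extends to an isometry $\cH\to\cH_0\oplus\cH_1$. By the last formula it intertwines the two representations, so its range is invariant under $\pi(E)$. By (11) the range contains the ranges of the entries of $L$ and $K$, and minimality makes the isometry unitary. It carries the $H$ and $\pi$ constructed from $f$ to the given ones. Hence it does the same for $L$ and $K$, and then $c$ is determined by (9).
\qed

\no{7.3. Remark.} For $B=\bC$ the $\p$-constants are constant. If also $\cK=\bC$, then (9) is Nevanlinna's formula $c+\ell z+\int(s-z)^{-1}d\mu(s)$, with $\ell\ge0$ and $\mu\ge0$ carried by the spectrum of $Y$.

\section{Transforms of Positive Functionals}

We write $p>0$ if $p\in\fM_n(B)$ is positive and invertible in $\fM_n(E)$. These elements form an open subset of the selfadjoint part of $\fM_n(B)$. So an analytic function which vanishes on them vanishes on any connected open set containing them.

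\no{8.1. Lemma.} {\em Let $f$ be given by {\rm(9)} and let $d\ge0$ be an integer. Suppose that for every $p>0$, of any size, $f(tp)=O(|t|^d)$ as $t\to\infty$ in $\bC$. If $\|b-I\|<1$, then as $s\to\infty$ in $\bC$
\[
L(sb)=O(|s|^{(d-1)/2}),\qquad K(sb)=O(|s|^{(d+1)/2}).
\]}

\pf Let $G_n$ be the component of $I$ in the set of elements of $\fM_n(B)$ which are invertible in $\fM_n(E)$. For $a\in G_n$ there is a Laurent expansion
\[
f(ta)=\sum_{k\in{\mathbb Z}}f_k(a)t^k,\qquad|t|>\|a^{-1}\|\|Y\|,
\tag{12}
\]
whose coefficients are analytic in $a$. For $k>d$ they vanish at all $p>0$, hence on $G_n$. By the maximum principle, $f(ta)=O(|t|^d)$ uniformly on compact subsets of $G_n$. Apply this to
\[
a_\omega=\begin{pmatrix}\bar\omega b^*&I\\0&\omega b\end{pmatrix}\in G_{2n},\qquad|\omega|=1 .
\]
For $t>0$ and $s=t\omega$, the upper right block of $f(ta_\omega)$ is $tH(sb)^*H(sb)$, by (10). So $\|H(sb)\|^2=O(|s|^{d-1})$, and the lemma follows from (11).
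\qed

\no{8.2. Theorem.} {\em For $f\in A(\rho,\cB(\cK))$ the following are equivalent:

{\rm (i)} $f(b)=-\Phi(R(b))$ for a completely positive map $\Phi:E\to\cB(\cK)$;

{\rm (ii)} $f$ is dual positive, and $f(tp)\to0$ as $t\to\infty$ in $\bC$ for every $p>0$.

\noindent The map $\Phi$ is unique. In particular $-U$ is a bijection from the positive functionals on $E$ onto the scalar functions satisfying {\rm(ii)}.}

\pf Assume (i). Stinespring's theorem puts $f$ in the form (9), and $R(tp)\to0$, so (ii) holds. Uniqueness follows from Lemma 3.4.

Assume (ii) and use Lemma 8.1 with $d=0$. By Liouville's theorem, $L(b)=0$ and $K(b)=K(0)$ when $\|b-I\|<1$, and hence for all $b$. By the direct sum property $K(0)=I_n\ox K_0$ for one operator $K_0$. Put $\Phi=K_0^*\pi(\cdot)K_0$. Then $c=f+\Phi(R)$, so the entire function $t\mapsto c(tp)$ tends to $0$ at infinity. Thus $c(p)=0$ for all $p>0$, and $c=0$.
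\qed

\no{8.3. Remark.} When $B\ne\bC1$, it is not enough in (ii) to go to infinity in the scalar direction, nor to take $t$ imaginary. Let $\var$ be a state and let $\chi\ne0$ be a selfadjoint element of $B'$ with $\chi(1)=0$. By Theorem 7.2 the functions
\[
f=-e^{-i\chi}U(\var)e^{i\chi},\qquad g=-e^{\chi^2}U(\var)e^{\chi^2}
\]
are dual positive. We have $tf(b+t)\to-I$ as $t\to\infty$ in $\bC$ for every $b$, and $g(iyp)\to0$ as $y\to\pm\infty$ for every $p>0$. Their minimal data consist of the GNS representation of $\var$ and a nonconstant $K$. By uniqueness, neither function satisfies 8.2(i).

\medskip
To treat Pick functions we show that dual positivity can be tested at the selfadjoint points.

\no{8.4. Lemma.} {\em Let $f=f^*\in A(\rho,\cB(\cK))$. If $\n f(a,a)$ is a positive map for every selfadjoint $a\in\rho$, then $f$ is dual positive.}

\pf Let $Z_0$ be the set of selfadjoint points of $\rho$. By (8), the form of 6.2 is positive on $\cD(Z_0)$. By Zorn's lemma there is a maximal set $Z\supset Z_0$ such that the form is positive on $\cD(Z)$. We must show $\cD(Z)=\cD$.

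{\em Step 1. Let $s\mapsto b(s)$ be an affine map of the open unit disc into $\rho_n$, with $b(s)\in Z$ for all small real $s$. Then $b(t)\in Z$ whenever $|t|<1$.}

Fix $|t|<\theta<1$ and distinct real $s_j\to0$ with $|s_j|<\theta$ and $b(s_j)\in Z$. Let $\mu_N$ be the complex measure on $\{s_1,\dots,s_N\}$ for which $\int g\,d\mu_N$ is the value at $t$ of the Lagrange interpolation polynomial of $g$. By Hermite's remainder formula, for $g$ analytic in the disc,
\[
\Big|\int g\,d\mu_N-g(t)\Big|\le\frac{\theta}{\theta-|t|}\prod_{j\le N}\frac{|t-s_j|}{\theta-|s_j|}\;\max_{|s|=\theta}|g(s)| ,
\]
and the product tends to $0$. Any element of $\cD(Z\cup\{b(t)\})$ is the value at $t$ of a family $\zeta(s)=\zeta_0+\sum_i[u_i,b(s),v_i]\ox\xi_i$ with $\zeta_0\in\cD(Z)$. The function $\la\zeta(s),\zeta(s')\ra$ is analytic in $(s,\overline{s'})$. Put $\zeta_N=\int\zeta\,d\mu_N\in\cD(Z)$. The estimate, applied in each variable, gives $\la\zeta(t),\zeta(t)\ra=\lim\la\zeta_N,\zeta_N\ra\ge0$. By maximality $b(t)\in Z$.

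{\em Step 2. $Z$ contains every component of $\rho_n$ which meets $Z_0$.}

If $b$ is close to a point of $Z_0$, Step 1 applied to $\re b+2s\im b$ gives $b\in Z$. So $Z_0$ lies in the interior of $Z$. Let $b_0\in\rho_n$ be in the closure of this interior. Take an interior point $a$ close to $b_0$, and any $b$ close to $b_0$. Step 1 applied to $a+2s(b-a)$ gives $b\in Z$. So the interior of $Z$ is also closed in $\rho_n$.

{\em Step 3. For $b\in\rho_n$, the point $b\oplus b^*$ lies in the component of $tI$, where $t>\|Y\|$.}

Let $\Gamma$ be the open set of $(\alpha,\beta)\in\fM_{2n}\times\fM_{2n}(B)$ with $\beta-\alpha Y$ invertible. Removing the zero set of the polynomial $\det\alpha$ does not disconnect any component of $\Gamma$, and $(\alpha,\beta)\mapsto\alpha^{-1}\beta$ maps what remains into $\rho_{2n}$. So it suffices to join $(I,b\oplus b^*)$ to $(I,tI)$ in $\Gamma$.

Multiply both coordinates on the left by a path in $GL(2n;\bC)$ from $I$ to $J=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$. We arrive at $(J,\beta)$, where $\beta=J(b\oplus b^*)$ and $\beta-JY$ is selfadjoint and invertible. Hence $(sJ,s\beta+i(1-s)I)$, $0\le s\le1$, is a path in $\Gamma$ joining this point to $(0,iI)$. Continue through nonzero scalars to $(0,tI)$, and along $(sI,tI)$ to $(I,tI)$.

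By Steps 2 and 3, $b\oplus b^*\in Z$ for all $b\in\rho$. Since $\cD(\{b\})\subset\cD(\{b\oplus b^*\})$, we get $\cD(Z)=\cD$.
\qed

\no{8.5. Theorem.} {\em Let $B$ be a $C^*$-subalgebra of $E$ and $f=f^*\in A(\rho,\cB(\cK))$. Then $\im f(b)\ge0$ for all $b$ with $\im b>0$ iff
\[
f(b)=I\ox c_0+\Psi(b)-\Phi(R(b)),
\]
where $c_0\in\cB(\cK)$ is selfadjoint and $\Psi:B\to\cB(\cK)$, $\Phi:E\to\cB(\cK)$ are completely positive. The data $c_0,\Psi,\Phi$ are unique.}

\pf Sufficiency is clear, because $\im R(b)\le0$ when $\im b>0$. The expansion (12) determines $\Psi$ and $c_0$, and then Lemma 3.4 determines $\Phi$.

For necessity, let $a\in\rho_n$ be selfadjoint and let $h>0$ be a scalar matrix. By (2), $\n f(a,a)(h)$ is the derivative of $f$ at $a$ in the direction $h$. Since $f=f^*$, this equals $\lim_{\e\downarrow0}\e^{-1}\im f(a+i\e h)\ge0$. By Lemma 8.4, $f$ is dual positive, so it has the form (9).

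For $p>0$ and $\xi\in\cK^n$, the function $t\mapsto\la f(tp)\xi,\xi\ra$ is a classical Pick function. It is analytic off a compact interval and real on the rest of the real axis. By Nevanlinna's formula it is $\ell t+O(1)$ at infinity, with $\ell\ge0$. So in (12) we have $f_k(p)=0$ for $k\ge2$, and $f_1(p)\ge0$.

Lemma 8.1 with $d=1$ and Liouville's theorem now show that $L$ is constant and $K$ is affine. Then (9) gives $c(tp)=O(|t|)$ for $p>0$, so $c$ is affine as well. A linear fully matricial function acts entrywise. Indeed, by direct sums and similarities it does so on $e\ox\beta$ for $\beta\in B$ and every rank one idempotent $e$, and such idempotents span $\fM_n$. Hence $K(b)=I\ox K_0+\kappa(b)$, where $\kappa$ is linear with $\kappa(1)=0$, and
\[
f(b)=I\ox c_0+\Psi(b)-K^*(b)\pi(R(b))K(b)
\]
with $c_0$ selfadjoint and $\Psi$ bounded and linear. The inequality $f_1(p)\ge0$ reads
\[
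\kappa(p)^*\pi(p)^{-1}\kappa(p)\le\Psi(p)\qquad(p>0).
\tag{13}
\]

Let $w\in B$ be unitary, and let $q$ be the projection $\frac12\left(\begin{smallmatrix}1&w\\w^*&1\end{smallmatrix}\right)$. Take $p=q+\e(1-q)$ in (13). Since $\kappa(p)=(1-\e)\kappa(q)$ and $p^{-1}\ge\e^{-1}(1-q)$, we get
\[
(1-\e)^2\kappa(q)^*\pi(1-q)\kappa(q)\le\e\Psi(p).
\]
Letting $\e\to0$ gives $\pi(1-q)\kappa(q)=0$. The $(1,2)$ entry of this matrix is $\kappa(w)/4$. The unitaries span $B$, so $\kappa=0$. Now (13) says that $\Psi$ is completely positive, and we take $\Phi=K_0^*\pi(\cdot)K_0$.
\qed

\no{8.6. Corollary.} {\em Let $B$ be a $C^*$-subalgebra of $E$. Then $\Phi\mapsto\Phi(R)$ is a bijection from the conditional expectations of $E$ onto $B$ to the functions $G=G^*\in A(\rho,B)$ with the following two properties: $\im G(b)\le0$ whenever $\im b>0$, and $iyG(iyp)\to p^{-1}$ as $y\to+\infty$ for every $p>0$ in $B$.}

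\pf The transform of a conditional expectation has these properties and determines it. Conversely, represent $B$ faithfully and unitally on $\cK$ and apply Theorem 8.5 to $-G$. The limit condition forces $\Psi=0$, $c_0=0$ and $\Phi(p^{-1})=p^{-1}$, so $\Phi$ is the identity on $B$. By Lemma 3.4, $\Phi(E)\subset B$. A completely positive projection onto $B$ is a conditional expectation.
\qed

\end{document}
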